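# Convergent quantum simulation of the (1+1)-dimensional U(1) gauge-Higgs model by Bose gases at finite filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extended Bose-Hubbard chain has been proposed as a simulator of a compact U(1) gauge-Higgs model at large filling. At any single filling ρ its error is in general of order 1/ρ. We show that the relation between the two models can be made exact. The large-filling expansion of real-time observables converges, uniformly in the length of the chain, and charge conjugation realizes negative values of the expansion parameter. A fixed linear combination of measurements at fillings ρ ≤ R then gives the untruncated gauge-Higgs dynamics with error at most $C[48(1+E_0+\kappa t)]^{2R+1}/(2R+1)!$. Here κ is the Higgs coupling, $E_0$ bounds the initial electric field, and $C$ is independent of $R$, the volume and the interactions. A lower bound shows that this rate is optimal in the worst case. The filling needed for accuracy δ falls from order $1/\delta$ to $(\frac12+o(1))\ln(1/\delta)/\ln\ln(1/\delta)$. The same combination gives thermal properties of the infinite chain with error $(C/R)^R$ at every positive gauge coupling.

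## I. INTRODUCTION

A link of a compact U(1) lattice gauge theory carries a unitary link operator and an electric field that takes all integer values. An atomic mode has neither property. A common remedy is to fill the mode with many bosons, so that its annihilation operator is nearly a multiple of a phase.

Kuno, Sakane, Kasamatsu, Ichinose and Matsui [1], building on Ref. [2], applied this idea to the one-dimensional extended Bose-Hubbard model (EBHM). By expanding in density fluctuations at large filling they obtained a U(1) gauge-Higgs model (GHM). They studied its confinement and Higgs phases and the motion of an electric flux, and this work was continued in Ref. [3]. The expansion has no error estimate. Highly occupied modes were also proposed for lattice QED [4], where link unitarity is violated at order one over the occupation. Other simulators of Abelian Higgs models are described in Ref. [5].

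Sharp error estimates concern a different approximation, in which the exact link operator is kept and the electric field is cut off. Tong et al. [6] proved that a polylogarithmic cutoff suffices. Factorial estimates and semiclassical refinements followed [7]. These results do not apply to atomic hopping, whose matrix elements differ from those of a link operator already at the lowest fields.

In this paper we keep the atomic Hamiltonian of Ref. [1] and remove the large-filling error by combining several fillings. There are three reasons to do so.

(i) At a single filling, retuning the couplings cannot remove an error of order 1/ρ (Sec. IV).

(ii) Three-body loss and the population of higher bands limit the filling, so it matters how fast the error falls with it.

(iii) A useful guarantee must be independent of the length of the chain and must cover both phases.

We first embed the two models in one family that is linear in $\epsilon=1/(\rho+\frac12)$. For this we use the Dyson-Maleev representation [8], which gave an exact phase model for two sites in Ref. [9]. We then prove analyticity in ε, uniformly in the volume. This is the main step, because the perturbation is extensive, unbounded and non-Hermitian. Finally we interpolate to ε = 0. Richardson extrapolation has been used against noise and Trotter errors [10], and recently to reduce the interaction strengths of analog simulators [11]. Here the parameter is tied to an integer filling, and we obtain the optimal rate.

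Section II gives the exact relation and the reconstruction formula. Section III treats equilibrium, and Sec. IV treats real-time dynamics and optimality. Section V concludes. The main estimate is proved in Appendix A.

## II. EXACT RELATION BETWEEN THE EXTENDED BOSE-HUBBARD MODEL AND THE GAUGE-HIGGS MODEL

For an integer filling ρ ≥ 0, put $\eta_a=\psi_a^\dagger\psi_a-\rho$. The EBHM on $L$ sites is

$$H_{\rm EBH}=D(\eta)-\sum_aJ_a(\psi_a^\dagger\psi_{a+1}+{\rm H.c.}),\qquad D(\eta)=\sum_a\Big(\frac U2\eta_a^2+V\eta_a\eta_{a+1}-\mu_a\eta_a\Big).\tag{1}$$

In the target model $\eta_a$ ranges over ℤ and is lowered by the unitary operator $S_a=e^{i\theta_a}$:

$$H_{\rm GH}=D(\eta)-\sum_a\frac{\kappa_a}2(S_a^\dagger S_{a+1}+{\rm H.c.}).\tag{2}$$

Set $E_a=-(-1)^a\eta_a$, $\theta_{a,1}=(-1)^a\theta_a$ and $g^2=U-2V$. On an even ring with uniform κ and μ = 0,

$$H_{\rm GH}=\sum_a\Big[\frac V2(E_{a+1}-E_a)^2+\frac{g^2}2E_a^2-\kappa\cos(\theta_{a+1,1}+\theta_{a,1})\Big].$$

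This is the GHM of Ref. [1] in the unitary gauge. A staggered $\mu_a$ adds a background electric field. When the filling is changed, we keep $D$ and $\kappa_a$ fixed and set

$$J_a=\frac{\kappa_a}{2\nu},\qquad \nu=\rho+\frac12.\tag{3}$$

The shift by ½ is the one familiar from Weyl ordering.

We consider observables supported on an interval of ℓ ≥ 2 sites,

$$O=F(\eta)\prod_{a\in A}S_a^\dagger\prod_{a\in A'}S_a,\qquad |F|\le1,\quad A\cap A'=\emptyset,\quad |A|=|A'|=k.\tag{4}$$

The case $k=0$ gives the statistics of the electric field. The cases $k\ge1$ include Higgs-terminated Wilson lines and the phase correlation used in Ref. [1] to distinguish the phases. In the gas, $S_a$ is replaced by $\psi_a/\sqrt\nu$.

Each experiment has a *conjugate experiment* at the same filling. It is defined by $\mu\to-\mu$, $F(\eta)\to F(-\eta)$, $A\leftrightarrow A'$, and reversal of the initial configuration of η if there is one. We denote the two results by $Y_\rho$ and $\bar Y_\rho$, and the result in the GHM by $Y_{\rm GH}$.

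For complex ε, define

$$B_{a,\epsilon}=S_a\,p_\epsilon(\eta_a),\qquad p_\epsilon(\eta)=1+\epsilon(\eta-\tfrac12).\tag{5}$$

Let $H_\epsilon$ and $O_\epsilon$ be obtained from Eqs. (2) and (4) by $S_a\to B_{a,\epsilon}$, with $S_a^\dagger$ unchanged. The GHM is the point ε = 0. Two identities connect this family to the gas.

First, at ε = 1/ν we have $p_\epsilon(\eta)=(\rho+\eta)/\nu$. Send the state with $N$ atoms on a site to $\sqrt{\nu^N/N!}\,|\eta=N-\rho\rangle$. Under this diagonal similarity,

$$\psi_a/\sqrt\nu\to B_{a,1/\nu},\qquad \psi_a^\dagger/\sqrt\nu\to S_a^\dagger.\tag{6}$$

Thus the EBHM is similar to the restriction of $H_{1/\nu}$ to the invariant subspace in which all $\eta_a\ge-\rho$.

Second, let $\mathcal C|\eta\rangle=|-\eta\rangle$, and let $G$ be diagonal with $G(\eta)/G(\eta-1)=p_{-\epsilon}(\eta)$ on each site. If these ratios are nonzero, acting on basis states shows that $\Gamma=G^{-1}\mathcal C$ satisfies

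$$\Gamma\eta_a\Gamma^{-1}=-\eta_a,\qquad \Gamma B_{a,\epsilon}\Gamma^{-1}=S_a^\dagger,\qquad \Gamma S_a^\dagger\Gamma^{-1}=B_{a,-\epsilon}.\tag{7}$$

The conjugate experiment therefore probes ε = −1/ν.

We can now state the reconstruction formula. With $n=2R+1$, it is

$$\boxed{\;Y^{(R)}=\sum_{\rho=0}^Rw_\rho\,y_\rho,\qquad y_\rho=\frac{Y_\rho+\bar Y_\rho}2,\qquad w_\rho=\frac{2(-1)^{R-\rho}(\rho+\frac12)^{n}}{(R-\rho)!\,(R+\rho+1)!}\;}\tag{8}$$

For example, $Y^{(1)}=(9y_1-y_0)/8$ and $Y^{(2)}=(625y_2-243y_1+2y_0)/384$.

Write $\nu_j=j+\frac12$. Since $\nu_j^2-\nu_i^2=(j-i)(j+i+1)$, we have $w_j=\prod_{i\ne j}\nu_j^2/(\nu_j^2-\nu_i^2)$. These are the Lagrange weights at the origin for the nodes $\nu_j^{-2}$. The identity $2\sum_{j=0}^R\binom n{R-j}=2^n$ gives

$$\sum_j|w_j|\nu_j^{-n}=\frac{2^n}{n!},\qquad \sum_j|w_j|\le\frac{n^n}{n!}\le e^n.\tag{9}$$

We also allow the fillings to be spaced by an odd integer $q$, so that $y_j$ is measured at $\rho+\frac12=q\nu_j$. Equation (8) is the case $q=1$.

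**Interpolation lemma.** *Let $f$ be analytic with $|f|\le M$ in $|\epsilon|<r$, and put $\epsilon_j=1/(q\nu_j)$. Suppose that $y_j=\frac12[f(\epsilon_j)+f(-\epsilon_j)]$ when $\epsilon_j\le r/2$, and that $|y_j|\le M$ otherwise. Then*

$$\Big|\sum_{j=0}^Rw_jy_j-f(0)\Big|\le\frac{3M}{n!}\Big(\frac4{qr}\Big)^n.\tag{10}$$

*Proof.* Let $P$ be the Taylor polynomial of degree $2R$ of the even part of $f$. Then $\sum_jw_jP(\epsilon_j)=f(0)$. Put $u_j=2\epsilon_j/r$ and use Cauchy's coefficient bounds.

If $u_j\le1$, then $|y_j-P(\epsilon_j)|\le\frac43M(u_j/2)^{n+1}$. If $u_j>1$, then $|y_j-P(\epsilon_j)|\le M+M\sum_{i=0}^R(u_j/2)^{2i}$. Both bounds are at most $3Mu_j^n$, and Eq. (9) gives the result. ∎

The lemma requires nothing of the low fillings except boundedness. They may lie outside the disc of convergence, or be omitted.

## III. EQUILIBRIUM PROPERTIES OF THE GHM

In this section κ > 0 is uniform, $U>2V\ge0$, and $\mu_a$ has period two. We use the grand-canonical state at inverse temperature β on an open chain of odd length $L\to\infty$. Let $Y$ be one of the following:

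- the free-energy density;
- the bulk expectation value of a bounded local function $F(\eta)$;
- the inverse transfer-matrix correlation length $\xi^{-1}$ of $\langle S_a^\dagger S_b\rangle$, defined below.

The growth of ξ with β is the usual finite-size diagnostic separating the Higgs phase from the confinement phase.

**Theorem 1.** *There is a function $f$, analytic near zero, with $f(0)=Y_{\rm GH}$ and*

$$Y_\rho=f(1/\nu)+O(e^{-\beta g^2\nu^2/8}),\qquad \bar Y_\rho=f(-1/\nu)+O(e^{-\beta g^2\nu^2/8}).\tag{11}$$

*Consequently $|Y^{(R)}-Y_{\rm GH}|\le(C/R)^R$, with $C$ independent of $R$. The data at any fixed finite set of fillings may be replaced by zero.*

*Proof.* We expand the partition function in the hopping. A history of a bond is a finite sequence of directed hops in $(0,\beta)$, each with measure $(\kappa/2)ds$. The two adjacent histories and $\eta_a(0)$ determine the path $\eta_a(s)$, which must be closed.

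In the gas, each step between η − 1 and η contributes $\sqrt{p_{1/\nu}(\eta)}$. A closed path crosses each level equally often in both directions, so these factors multiply to

$$P_\epsilon[\eta]=\prod_{\text{steps }\eta\to\eta-1}p_\epsilon(\eta),\qquad \epsilon=1/\nu.$$

In the GHM the factor is $P_0=1$. Note that $P_\epsilon[-\eta]=P_{-\epsilon}[\eta]$. For $|\epsilon|<1$ we have $|P_\epsilon|\le\hat P$, where $\hat P$ is the same product with $\hat p(\eta)=1+|\eta-\frac12|$.

Closure of the paths forces the net number $W$ of hops to be the same on all bonds. For the partition function $W=0$. Between insertions $S_a^\dagger$ and $S_b$ it is ±1.

For fixed $W$, let $x$ consist of the initial value at an odd site and its two bond histories. Give $x$ the measure $d\pi$ obtained by multiplying the history measures by $\hat P[\eta]e^{-\mathcal S[\eta]}$, where

$$\mathcal S[\eta]=\int_0^\beta\Big(\frac{g^2}2\eta^2-\mu\eta\Big)ds$$

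and μ takes its value on that site. Let ζ be the path of the even site between $x$ and $x'$. The transfer operator on $L^2(\pi)$ has kernel

$$\mathcal T_\epsilon(x,x')=\frac{P_\epsilon[\eta]}{\hat P[\eta]}\sum_{\zeta(0)\in\mathbb Z}P_\epsilon[\zeta]\exp\Big\{-\mathcal S[\zeta]-\frac V2\int_0^\beta[(\eta+\zeta)^2+(\zeta+\eta')^2]ds\Big\}.\tag{12}$$

Its modulus is at most $\hat{\mathcal T}(x,x')=\sum_{\zeta(0)}\hat P[\zeta]e^{-\mathcal S[\zeta]}$.

We claim that $\hat{\mathcal T}$ is square integrable. The sum over $W$ of $\iint\hat{\mathcal T}^2d\pi\,d\pi$ is the hopping expansion of ${\rm Tr}\,e^{-\beta\hat H}$ for four integer variables $v=(\eta,\eta',\zeta_1,\zeta_2)$, where the two copies of ζ share their hops. The diagonal part of $\hat H$ is $g^2|v|^2/2$ plus a linear term.

The matrix $\hat H$ is symmetric and has eight hopping entries per row. A hop changes at most three variables, each supplying a factor $\sqrt{\hat p}$, so these entries are $O((1+|v|)^{3/2})$. Hence $\hat H\ge g^2|v|^2/4-{\rm const}$ on every finite set of configurations. The trace is finite by monotone convergence. The same argument with one variable shows that π is finite.

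It follows that $\mathcal T_\epsilon$ is an analytic family of Hilbert-Schmidt operators for $|\epsilon|<1$. The kernel $\mathcal T_0$ is strictly positive. Jentzsch's theorem [12] states that such an operator has a simple positive eigenvalue, strictly larger in modulus than the rest of its spectrum, with strictly positive left and right eigenfunctions. This eigenvalue $z_W$ and its spectral projection depend analytically on the operator in a norm neighborhood of $\mathcal T_0$ [12].

The ends of the chain supply bounded vectors that are nonnegative and nonzero at ε = 0. Their overlaps with the leading eigenfunctions remain nonzero nearby. The free-energy density is therefore $-(2\beta)^{-1}\ln z_0$, and we define $\xi^{-1}=\frac12\ln(z_0/z_1)$. A local expectation value is obtained by inserting $F$ into a fixed finite product of the kernels (12), tracing with the leading projection, and dividing by the corresponding power of $z_0$. In each case we obtain an analytic function $f(\epsilon)$.

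It remains to impose $\eta_a\ge-\rho$. Since $p_{1/\nu}(-\rho)=0$, closed paths that cross this wall already have zero weight. The transfer operator of the gas is thus $\mathcal T_{1/\nu}$ with the paths lying entirely below the wall deleted.

The indicator of such a path is at most $\exp[-\beta g^2\nu^2/4+\frac{g^2}4\int\eta^2ds]$. We repeat the Hilbert-Schmidt estimate with half the quadratic potential. It shows that the two operators differ in norm by $O(e^{-\beta g^2\nu^2/8})$. The end vectors and the kernels containing $F$ obey the same bound. This proves the first part of Eq. (11). The second follows from $P_\epsilon[-\eta]=P_{-\epsilon}[\eta]$ and from $z_{-W}=z_W$, which holds by reflection of imaginary time.

Finally we apply the interpolation lemma with a small $r$. With $c=\beta g^2/8$, Eq. (9) bounds the contribution of the remainders in Eq. (11) by a constant times

$$\frac{2^n}{n!}\max_{\nu>0}\nu^ne^{-c\nu^2}\le\Big(\frac{2e}{cn}\Big)^{n/2}.$$

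Together with Eq. (10), this is at most $(C/R)^R$. ∎

## IV. REAL-TIME DYNAMICS OF ELECTRIC FLUX

We now take a ring of any length. The real couplings $U$, $V$, $\mu_a$ and $\kappa_a$ may depend on position and, piecewise continuously, on time. We assume only $|\kappa_a(s)|\le\kappa$. Open chains, quenches and ramps across the phase boundary are all included.

The initial state is a configuration $|\eta=m\rangle$ with $|m_a|\le E_0$, for example a flux string of any length. Let $Y$ be the expectation value of the observable (4) at time $t$, and put

$$\tau=\kappa t,\qquad \sigma=1+E_0+\tau.$$

**Theorem 2.** *There is a function $f$, analytic in $|\epsilon|<1/(12\sigma)$, such that*

$$f(0)=Y_{\rm GH},\qquad f(1/\nu)=Y_\rho,\qquad f(-1/\nu)=\bar Y_\rho\qquad(\nu>12\sigma).\tag{13}$$

*For $|\epsilon|<r\le1/(12\sigma)$ and $\gamma=28r\tau\sigma$, it obeys*

$$|f(\epsilon)|\le M(r)\equiv\exp\big(k+\gamma\ell+17\tau e^{4\gamma}\big).\tag{14}$$

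*If $\gamma\le\frac14$, it also obeys*

$$|f(\epsilon)|\le2\exp[k+\gamma(\ell+1008\tau)].\tag{15}$$

The proof is in Appendix A. None of the constants depends on $L$, $U$, $V$ or μ. Unlike Eq. (11), Eq. (13) has no remainder. The large-filling series converges and sums exactly to the atomic result.

We apply the interpolation lemma, setting $y_\rho=0$ for $\nu<2/r$. For $k=0$ the measured values may be kept at all $\rho\ge E_0$, since their modulus is at most one. The choice $r=1/(12\sigma)$ gives our main result,

$$\boxed{\;|Y^{(R)}-Y_{\rm GH}|\le3M\!\Big(\frac1{12\sigma}\Big)\frac{[48(1+E_0+\kappa t)]^{2R+1}}{(2R+1)!}\;}\tag{16}$$

At fixed time, accuracy δ is therefore reached with

$$R=\Big(\frac12+o(1)\Big)\frac{\ln(1/\delta)}{\ln\ln(1/\delta)}.\tag{17}$$

The prefactor in Eq. (16) grows quickly with time, so a smaller disc is preferable at long times. For $r=1/(112\sigma^2)$, Eq. (14) and $k\le\ell/2$ give

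$$|Y^{(R)}-Y_{\rm GH}|\le3e^{\ell+47\tau}\frac{(448\sigma^2)^{2R+1}}{(2R+1)!}.$$

Hence $R=O(\sigma^2+\ell+\ln(1/\delta))$ always suffices.

The alternating weights amplify statistical noise by at most $e^{2R+1}$, by Eq. (9). This factor can be made independent of time. Take $1/r=112\sigma^2(\ell+1008\tau)$ and the smallest odd spacing $q\ge4/r$. Equations (10) and (15) then bound the error by

$$\frac{9e^k}{(2R+1)!}.$$

The largest filling used is $O(\sigma^2(\ell+\tau)R)$. For electric-field observables, $O(e^{4R}/\delta^2)=\delta^{-2-o(1)}$ shots suffice, independently of $t$ and $L$. The exponent is that of ordinary shot noise.

The formula has an exact property at small $R$ as well. For $k=0$, the coefficient of $\kappa^j$ in the hopping expansion is a polynomial in ε of degree at most $j$. For the initial state $m=0$, Eq. (8) with all fillings retained therefore reproduces that expansion through order $\kappa^{2R+1}$.

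We next show that a single filling cannot do as well. Take uniform couplings with μ = 0, and put flux on one link, $m_a=\pm1$. Summing the squared amplitudes of the four adjacent hops gives the probability that this flux has changed after a short time,

$$\kappa^2t^2\Big(1\pm\frac1\nu-\frac1{4\nu^2}\Big)+O(t^3).$$

In the GHM the two probabilities are equal. In the gas their short-time ratio differs from one at order 1/ρ, whatever $J$, $U$ and $V$ are. The leading correction is thus larger than the term of relative order $\rho^{-2}$ discarded in Ref. [1].

Finally we show that the rate (16) is optimal. Below, $\mathcal J_h$ is the Bessel function of the first kind.

**Theorem 3.** *Consider any rule that estimates $Y_{\rm GH}$ from the expectation values of $O$ and its conjugate in gases of filling at most $R$, and that does not otherwise depend on $O$. Let $R\ge\tau^2/2$. On the uniform ring with $L\ge4$, $D=0$ and $m=0$, there is an observable with $\ell=2$ and $k=0$ for which its error is at least*

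$$\frac{\mathcal J_0(\tau)^4}4\,\frac{\tau^{2R+2}}{(2R+3)!}.\tag{18}$$

*Proof.* Let $O$ project on $\eta_1=-\eta_2=R+1$. Both $O$ and its conjugate vanish identically at every filling ρ ≤ R. The rule gives the same answer for $O$ and $-O$, so one of its two errors is at least $\langle O\rangle_{\rm GH}$.

For $D=0$ the bond terms of Eq. (2) commute, and only the three bonds touching sites 1 and 2 matter. The net transfers through them are independent, with probabilities $\mathcal J_h(\tau)^2$. Thus $\langle O\rangle_{\rm GH}\ge\mathcal J_0^4\mathcal J_{R+1}^2$.

With $N=R+1$, the alternating Bessel series gives $\mathcal J_N\ge\frac12(\tau/2)^N/N!$. Equation (18) follows from $4^N(N!)^2\le(2N+1)!$. ∎

By continuity, Eq. (18) also bounds the worst error over $U>2V>0$. Let $\delta_R$ be the smallest error achievable uniformly over these interactions and observables, with $m=0$. Unless $\mathcal J_0(\tau)=0$, Eqs. (16) and (18) give

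$$\tau\le\liminf_{R\to\infty}(n!\,\delta_R)^{1/n}\le\limsup_{R\to\infty}(n!\,\delta_R)^{1/n}\le48(1+\tau),\qquad n=2R+1.$$

The factorial in Eq. (16), the linear growth of its base with time, and the constant ½ in Eq. (17) are therefore sharp among bounds uniform in the interactions.

## V. CONCLUSION

The EBHM at the various integer fillings and the untruncated GHM belong to one analytic family. Conjugate experiments sample this family on both sides of the gauge-theory point. The combination (8) turns the leading-order correspondence of Ref. [1] into a convergent simulation, with no new term in the atomic Hamiltonian. Its real-time error is independent of the volume and decreases at the optimal worst-case rate. It also converges superexponentially in thermal equilibrium.

The method reconstructs expectation values from several runs and does not prepare a state of the GHM. We have assumed the single-band Hamiltonian (1), without loss or dipolar tails, and the numerical constants are not optimized. The constants of Theorem 1 depend on β, so that theorem does not establish the zero-temperature transition or its universality class.

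## APPENDIX A: CONVERGENCE OF THE LARGE-FILLING EXPANSION

We prove Theorem 2. Impose a temporary cutoff $|\eta_a|\le\Lambda$, with $\Lambda\ge E_0$, by letting $S_a$ and $S_a^\dagger$ annihilate states that would leave this range. Let $\mathcal U_\epsilon$ be the propagator of $H_\epsilon$ from 0 to $t$. The function

$$f_\Lambda(\epsilon)=\langle m|\mathcal U_\epsilon^{-1}O_\epsilon\,\mathcal U_\epsilon|m\rangle$$

is entire. We bound it for $|\epsilon|\le r\le1/(12\sigma)$, uniformly in Λ and $L$.

The argument combines a Lieb-Robinson iteration [13] with weights that shrink in time, as in proofs of the Cauchy-Kovalevskaya theorem. As in Araki's work on complex time [14], one dimension is essential.

### 1. Weighted norms

Put $x_a=|\eta_a-m_a|$ and

$$\mathcal W=e^{\sum_a\lambda_ax_a},\qquad\|\phi\|_\lambda=\|\mathcal W\phi\|,\qquad 0\le\lambda_a\le\lambda_0\equiv4r(1+\tau)\le\tfrac13.$$

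We will use $e^{2\lambda_0}\le2$, $e^{2\lambda_0}-1\le3\lambda_0$, and

$$|p_\epsilon(\eta_a)-1|\le r(x_a+E_0+\tfrac12).\tag{A1}$$

*Insertions.* Let $\lambda'\ge0$ be obtained by lowering λ by $r$ on a set of sites containing $A'$. The operator $O_\epsilon$ maps distinct basis states to multiples of distinct basis states. Its $2k$ shifts increase the weight by at most $e^{2k\lambda_0}$. Each of its $k$ factors $p_\epsilon$ obeys $|p_\epsilon(\eta_a)|e^{-rx_a}\le e^{1/12}$. Hence

$$\|O_\epsilon\phi\|_{\lambda'}\le e^{3k/4}\|\phi\|_\lambda.\tag{A2}$$

A single hop is the case $k=1$.

*Evolution.* Let φ evolve, forward or backward, under $D$ plus the hopping terms of $H_\epsilon$ on at most $N_b$ bonds. Conjugate this generator by $\mathcal W$ and subtract the unconjugated Hermitian generator at ε = 0. Each directed hop leaves a term $S_a^\dagger S_b\,d(\eta)$, with a coefficient of modulus at most κ/2. By Eq. (A1),

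$$|d(\eta)|\le3\lambda_0+2r(x_b+E_0+\tfrac12).$$

A hop changes $x_b$ by one. The inequality $2|uv|\le|u|^2+|v|^2$ therefore gives, for $\varphi=\mathcal W\phi$,

$$|\langle\varphi,S_a^\dagger S_b\,d\,\varphi\rangle|\le\langle\varphi,[3\lambda_0+2r(x_b+E_0+1)]\varphi\rangle.$$

Each site is the source of at most two hops, and $3\lambda_0+2r(E_0+1)\le14r\sigma$. The Hermitian part does not change the norm. With $s$ the elapsed time, we obtain

$$\frac12\frac d{ds}\|\varphi\|^2\le\Big\langle\varphi,\Big[\sum_a(\dot\lambda_a+2\kappa r)x_a+14\kappa r\sigma N_b\Big]\varphi\Big\rangle.$$

The choice $\dot\lambda_a=-2\kappa r$ removes the unbounded term. As long as λ stays nonnegative,

$$\|\phi(s)\|_{\lambda(s)}\le e^{14\kappa r\sigma N_bs}\|\phi(0)\|_{\lambda(0)}.\tag{A3}$$

The interaction $D$ has dropped out, because it is Hermitian and commutes with $\mathcal W$.

### 2. Expansion in the distance from the observable

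Let $\mathcal B_0$ be the set of ℓ − 1 bonds in the interval supporting $O$. Obtain $\mathcal B_j$ from $\mathcal B_{j-1}$ by adding the next two bonds on each side, as long as any remain. Then $|\mathcal B_j|\le\ell+4j$.

Let $H_j$ be $D$ plus the hopping terms of $H_\epsilon$ on $\mathcal B_j$, and put $v_j=H_j-H_{j-1}$. Write $\alpha_j(s,s')X=\mathcal U_j(s',s)^{-1}X\,\mathcal U_j(s',s)$, where $\mathcal U_j$ is the propagator of $H_j$. Define

$$O_j(s)=\alpha_j(s,t)O_\epsilon,\qquad\Delta_0=O_0,\qquad\Delta_j=O_j-O_{j-1}.$$

Let $\mathcal A_j$ be the algebra generated by all operators on the sites touched by $\mathcal B_j$, together with the $\eta_a$ on their neighbors. Each term of $H_j$ either belongs to $\mathcal A_j$ or commutes with it. Hence $O_j(s)\in\mathcal A_j$. Bonds outside $\mathcal B_{j+1}$ commute with $\mathcal A_j$, so $[v_j,O_{j-2}]=0$ for $j\ge2$.

Duhamel's formula now gives, for $j\ge1$,

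$$\Delta_j(s)=i\int_s^t\alpha_j(s,s')\,[v_j(s'),\Delta_{j-1}(s')]\,ds'.\tag{A4}$$

Iterate Eq. (A4) and expand the commutators. This expresses $\Delta_j(0)$ as an integral of $2^j$ operator products over a simplex of volume $t^j/j!$. Each product contains $O_\epsilon,v_1,\dots,v_j$ once each. They are separated by propagators of total duration $2t$, each involving at most $\ell+4j$ bonds.

Apply one such product to $|m\rangle$, starting with all $\lambda_a=\lambda_0$. The initial weighted norm is one. The evolutions lower each $\lambda_a$ by $4r\tau$. A site belongs to at most three insertions, which lower it by at most $3r$ more. Thus λ remains nonnegative, and the final weighted norm bounds the overlap with $\langle m|$.

Each $v_i$ contains at most eight directed hops, so by Eq. (A2) it costs at most $4\kappa e^{3/4}$. By Eq. (A3), the propagators together cost at most $e^{\gamma(\ell+4j)}$. Since $8e^{3/4}<17$,

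$$|\langle m|\Delta_j(0)|m\rangle|\le e^{k+\gamma\ell}\,\frac{(17\tau e^{4\gamma})^j}{j!}.\tag{A5}$$

Summing over $j$ proves Eq. (14) for $f_\Lambda$.

Suppose next that γ ≤ ¼, and put $j_0=\lfloor252\tau\rfloor$. For $j>j_0$, the last factor in Eq. (A5) is at most $(17e^2\tau/j)^j\le2^{-j}$. The terms with $j\le j_0$ sum to $\langle m|O_{j_0}(0)|m\rangle$. Equations (A2) and (A3) bound this directly by $e^{k+\gamma(\ell+4j_0)}$. Adding the two contributions proves Eq. (15) for $f_\Lambda$.

### 3. Removal of the cutoff

Fix $L$ and a filling $\rho\ge E_0$. The Hamiltonian and $O$ conserve the number of atoms, so the cutoff has no effect on the gas once Λ is large. The diagonal similarity (6) leaves diagonal matrix elements unchanged. Hence $f_\Lambda(1/\nu)=Y_\rho$ for all large Λ.

Equation (7) holds with the symmetric cutoff. Its matrix $G$ is invertible for small ε, and Γ maps $|m\rangle$ to a multiple of $|-m\rangle$. The function $\bar f_\Lambda$ of the conjugate experiment therefore satisfies $\bar f_\Lambda(\epsilon)=f_\Lambda(-\epsilon)$ near zero. Both sides are entire, so the identity holds everywhere. In particular $f_\Lambda(-1/\nu)=\bar Y_\rho$ for all large Λ.

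The functions $f_\Lambda$ are uniformly bounded in $|\epsilon|<1/(12\sigma)$. They converge at the points $\pm1/\nu$, which accumulate at zero. By Vitali's theorem they converge throughout the disc to an analytic function $f$, which inherits Eqs. (14) and (15).

At ε = 0 the hopping operator is bounded and its truncations converge strongly. The Dyson series in the interaction picture of $D$ then gives $f(0)=Y_{\rm GH}$. This proves Eq. (13). ∎
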